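# A double count shows that generic nilpotent groups are not pseudofinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macpherson and Tent proved that the Saracino–Wood group and Baudisch's groups $D(n)$, $n\ge2$, are not pseudofinite. We give a short proof from the definitions. All these groups satisfy one sentence, independent of $p$ and $n$, which fails in every finite group because a coset has the same size as its subgroup. The same proof shows that no existentially closed group in a non-abelian nilpotent variety is pseudofinite.

## 1. Introduction

An infinite group is *pseudofinite* if every first-order sentence true in it is true in some finite group. We write $[g,h]=g^{-1}h^{-1}gh$, and $C(g)$ for the centraliser of $g$. Let $p$ be an odd prime, and let $\mathcal V$ be the variety of groups of nilpotency class at most $2$ satisfying $g^p=1$.

A group $G\in\mathcal V$ is *existentially closed* if every finite system of equations and inequations over $G$ that is solvable in some $H\in\mathcal V$ containing $G$ is solvable in $G$. Saracino and Wood [SW] showed that there is exactly one countable such group.

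Let $\mathbb K(n)$ be the class of finite groups $F\in\mathcal V$ with constants $c_1,\dots,c_n$ forming a basis of a subgroup $P\cong C_p^n$ with $F'\le P\le Z(F)$. Baudisch's group $D(n)$ is the Fraïssé limit of $\mathbb K(n)$ [B]. Thus its finitely generated substructures are, up to isomorphism, the members of $\mathbb K(n)$. Moreover, if $F$ is such a substructure and $F\le H\in\mathbb K(n)$, then $H$ embeds in $D(n)$ over $F$.

**Theorem** (Macpherson–Tent [MT, Theorem 1.4]). *Let $p$ be an odd prime.*

*(i) The countable existentially closed group of class $2$ and exponent $p$ is not pseudofinite.*

*(ii) For $n\ge2$, the group $D(n)$ is not pseudofinite.*

### The known proof

The proof in [MT, Lemma 2.6 and Corollaries 2.7–2.8] has four stages.

1. It obtains extension axioms for the groups. For (i) they are quoted from [SW]. For (ii) the verification is referred to a category of bilinear maps in [B].
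2. It passes to the bilinear commutator map $\beta\colon V\times V\to W$, where $V=G/Z(G)$ and $W=Z(G)$.
3. It shows that, in a finite model, the kernels of $\beta(v,\cdot)$ for $v\neq0$ have codimension $\dim W$, and that the kernels belonging to two independent vectors span $V$.
4. It takes annihilators, and finds too many subspaces of $V^*$ meeting pairwise in zero.

I know of no other proof. The recent work of Ellman-Aspnes [E, Lemma 4.1] adapts the same lemma to finite Morley rank.

### What is new

- **Stages 2–4 become one double count in the group itself** (Section 2). The count uses no vector spaces, duality or dimension. It holds in every finite group, with no hypothesis on nilpotency, exponent or centre.
- **Stage 1 becomes unnecessary** (Section 3). One quotient of a direct square supplies what we need in both (i) and (ii). We use no axiomatisation, quantifier elimination or $\omega$-categoricity.
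- **The proof gives more** (Section 4). It applies to every non-abelian nilpotent variety. This includes Maier's group of class $3$, which is not covered by [MT, Proposition 2.13].

The two devices are classical. The count is of the kind used to prove the orbit-counting lemma, and the quotient is a variant of the central product. All numbering and comparisons refer to the arXiv version of [MT].

## 2. The double count

Call a triple $(x,a,b)$ of elements of a group $G$ a *witness* if $b\ne1$, the set
$$X=\{z\in G:[x,z]=a\}$$
is non-empty, and the following hold.

**(A)** For every $z\in X$ there is $y\in G$ with $[y,z]=b$.

**(B)** For every $y\in G$, if $[y,z]=b$ for some $z\in X$, then $[y,t]=1$ for some $t\in X$.

"There is a witness" is a first-order sentence in the language of groups. So the next lemma shows that a group with a witness is not pseudofinite.

**Lemma.** *No finite group has a witness.*

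*Proof.* Suppose $(x,a,b)$ is a witness in a finite group $G$. For $c\in\{1,b\}$ put
$$S_c=\{(y,z)\in G\times X:[y,z]=c\}.$$

Fix $z\in X$. The $y$ with $[y,z]=1$ form $C(z)$, and by (A) those with $[y,z]=b$ form a coset of $C(z)$. Hence $|S_1|=|S_b|$.

Now fix $y\in G$. The set of $z$ with $[x,z]=a$ and $[y,z]=c$ is either empty or a coset of $C(x)\cap C(y)$. So by (B), $y$ contributes at least as many pairs to $S_1$ as to $S_b$. But $y=1$ contributes $|X|>0$ pairs to $S_1$ and none to $S_b$. Hence $|S_1|>|S_b|$, a contradiction. ∎

The statements about cosets hold in any group, since
$$[g,h]=[g',h]\iff g'\in C(h)g,\qquad [g,h]=[g,h']\iff h'\in C(g)h.$$

**Remark.** If one grants stage 1 of [MT], the theorem follows at once. That stage says that $G$ is non-abelian, that $Z=Z(G)$ is non-cyclic, and that for $k=1,2$:

> $(\sigma_k)$ If $g_1,\dots,g_k$ are linearly independent modulo $Z$ and $h_1,\dots,h_k\in Z$, then some $t\in G$ satisfies $[g_i,t]=h_i$ for all $i$.

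Take $x\notin Z$ and independent $a,b\in Z$. Then $\sigma_1$ gives $X\neq\emptyset$. It also gives (A), since the elements of $X$ are non-central. If $[x,z]=a$ and $[y,z]=b$, then $x,y$ are independent modulo $Z$, so $\sigma_2$ gives (B).

The next section finds a witness without assuming these axioms.

## 3. Proof of the theorem from the definitions

Let $G$ be the group in (i) or (ii).

**Step 1: choosing the triple.** Let $E$ be the non-abelian group of order $p^3$ and exponent $p$. Then $G$ contains a copy of $E\times E$. In case (i) this is because $G\times E\times E$ does. In case (ii) it is because $E\times E\times C_p^{\,n-2}$, with a basis of its centre named, lies in $\mathbb K(n)$.

So $G$ contains two commutators $a,b$ generating $C_p\times C_p$. Choose $x$ so that $a=[x,z]$ for some $z$. Put $P=\langle a,b\rangle$ in case (i), and $P=\langle c_1,\dots,c_n\rangle$ in case (ii). In both cases $P$ is an elementary abelian central subgroup of $G$ containing $a$ and $b$.

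**Step 2: changing the values of commutators.** We claim the following.

> **(T)** Let $\theta$ be an endomorphism of $P$, and let $u,v,s\in G$ satisfy $[u,s],[v,s]\in P$. Then there is $t\in G$ with $[u,t]=\theta([u,s])$ and $[v,t]=\theta([v,s])$.

Let $F=G$ in case (i), and $F=\langle P,u,v,s\rangle\in\mathbb K(n)$ in case (ii). Put
$$N=\{(w^{-1}\theta(w),\ \theta(w)):w\in P\},\qquad H=(F\times F)/N.$$
Here $N$ is a central subgroup of $F\times F$ meeting the diagonal trivially. So $H\in\mathcal V$, and we may regard $F$ as a subgroup of $H$ via $g\mapsto(g,g)N$. With this identification,
$$(w,1)N=\theta(w)\qquad\text{for all }w\in P.\tag{1}$$
Since $[(g,g),(s,1)]=([g,s],1)$, the element $t=(s,1)N$ solves both equations in $H$.

In case (i), existential closure gives a solution in $G$. In case (ii), $H'$ lies in the image of $P\times P$, which is central and equals $P$ by (1). So $H\in\mathbb K(n)$, and embedding $H$ in $G$ over $F$ gives a solution in $G$. This proves (T).

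**Step 3: the triple is a witness.** We already have $b\ne1$ and $X\ne\emptyset$.

For (A), let $z\in X$, so that $[z,x]=a^{-1}$. Choose $\theta$ with $\theta(a)=b$. By (T) with $(u,v,s)=(z,z,x)$, there is $y$ with $[z,y]=b^{-1}$, that is, $[y,z]=b$.

For (B), let $[x,z]=a$ and $[y,z]=b$. Choose $\theta$ with $\theta(a)=a$ and $\theta(b)=1$. By (T) with $(u,v,s)=(x,y,z)$, there is $t$ with $[x,t]=a$ and $[y,t]=1$.

Thus $G$ has a witness, and by the Lemma it is not pseudofinite. ∎

## 4. Two further consequences

This section is not needed for the theorem. Existential closure in an arbitrary variety is defined as in Section 1.

**Corollary 1.** *Let $\mathcal W$ be a non-abelian variety of nilpotent groups of bounded class. Then no existentially closed member of $\mathcal W$ is pseudofinite.*

*Proof.* Let $G$ be existentially closed in $\mathcal W$, and let $c\ge2$ be the largest class of a group in $\mathcal W$. Left-normed commutators of length $c$ are central in every member of $\mathcal W$, and some $E_0\in\mathcal W$ contains such a commutator $e\ne1$. Choose a prime $p$, possibly $2$, with $\langle e^p\rangle\ne\langle e\rangle$. Then the image of $e$ in $E=E_0/\langle e^p\rangle$ has order $p$.

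Hence $G\times E\times E$ contains left-normed commutators $a,b$ of length $c$ with
$$a^p=b^p=1,\qquad a^ib^j\ne1\quad\text{for }0\le i,j<p,\ (i,j)\ne(0,0).$$
By existential closure, so does $G$. They generate a central subgroup $P\cong C_p\times C_p$ of $G$. Choose $x$ so that $a=[x,z]$ for some $z$. Steps 2 and 3 for case (i) now apply word for word, because $\mathcal W$ is closed under direct products and quotients. ∎

In particular, Maier's existentially closed group $\mathbf G_{c,p}$ of class $c$ and exponent $p$ (see [M, DMRS]) is not pseudofinite for any $2\le c<p$. For $c\ge4$ this is [MT, Proposition 2.13]. There it is deduced from an interpretation of $\mathbf G_{2,p}$ in $\mathbf G_{c,p}$, due to d'Elbée, which does not handle $c=3$.

We also recover [MT, Theorem 2.11], on the *comprehensive* groups of Apps [A]. These are $p$-groups $G$ of class $2$, for any prime $p$. We need only the following special case of their defining condition, where $Z=Z(G)$.

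> **(C)** For every finite pure subgroup $A\le G/Z$ and every homomorphism $\alpha\colon A\to Z$, there is $t\in G$ with $[g,t]=\alpha(gZ)$ whenever $gZ\in A$.

**Corollary 2.** *Let $G$ be a non-abelian $p$-group of class $2$ and finite exponent satisfying (C). If $Z$ contains $C_p\times C_p$, then $G$ is not pseudofinite.*

*Proof.* We use two standard facts about an abelian $p$-group of finite exponent. It is a direct sum of cyclic groups, and any element of maximal order generates a direct summand.

Let $q$ be the exponent of $G/Z$, and put $P=\{w\in Z:w^q=1\}$. Since $[g,h]^k=[g^k,h]$, all commutators lie in $P$. Choose $x$ with $x^{q/p}\notin Z$, and $z$ not commuting with $x^{q/p}$. Then $a=[x,z]$ has order $q$, so $P=\langle a\rangle\times Q$ for some $Q$. As $P$ contains $C_p\times C_p$, we can choose $b\in Q$ with $b\ne1$. The two endomorphisms needed in Step 3 exist: kill $Q$, and send $a$ to $b$ or to $a$.

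To verify (T), choose a finite direct summand $A$ of $G/Z$ containing $uZ$ and $vZ$. Direct summands are pure, so (C) applies to $\alpha(gZ)=\theta([g,s])$ and gives the required $t$. Step 3 now shows that $(x,a,b)$ is a witness. ∎
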